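\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nbar}{\overline{\mathbb N}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\let\sm=\setminus

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Observation}

\begin{document}

\title{On the non-ubiquity of the directed double ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

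\begin{abstract}
We show that the consistently oriented double ray is not ubiquitous: some one-ended planar digraph of maximum degree~$3$ has arbitrarily many disjoint double rays, but not even infinitely many edge-disjoint ones.
This answers questions of Gut, Krill and Reich and of Bowler, Carmesin and Pott.
In addition, we determine which numbers of rays and anti-rays can be packed simultaneously into a digraph, which solves problems of Hamann and Heuer.
Finally, we decide ubiquity for all digraphs that consist of a finite digraph and finitely many pendant rays and anti-rays.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graph or digraph $H$ is \emph{ubiquitous} if every graph or digraph that contains any finite number of disjoint copies of~$H$ also contains infinitely many.
The subject goes back to Halin, who established this property for the undirected ray~\cite{Halin65} and the undirected double ray~\cite{Halin70}.
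Not all graphs share it, and much of the later work replaces subgraphs by minors or topological minors, see for example~\cite{A02,BEEGHPTI,BEEGHPTII}.
In another direction, Bowler, Carmesin and Pott~\cite{BCP15} proved the analogue of Halin's second theorem for edge-disjoint double rays, and they asked whether it extends to digraphs \cite[Problem~30]{BCP15}.

In this paper, copies are always subdigraphs.
Zuther \cite[Theorem~2.17]{Z1997} carried Halin's first theorem over to the two consistent orientations of the ray, which we call the \emph{ray} and the \emph{anti-ray}.
Gut, Krill and Reich studied arbitrary orientations in terms of their \emph{turns}, the vertices of in- or out-degree~$2$.
They showed that an oriented ray is ubiquitous exactly if it has finitely many turns \cite[Theorem~1.1]{GKR2024}, and that an oriented double ray with at least one turn is ubiquitous exactly if its number of turns is finite and odd \cite[Theorem~1.3]{GKR2025}.
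One case remained.

\begin{problem}[{\cite[Problem 1.3]{GKR2024}}]\label{prob:double}
Decide whether the double ray without turns is ubiquitous.
\end{problem}

Hamann and Heuer \cite[Theorem~1.2]{HH2026} reduced Problem~\ref{prob:double} to one-ended host digraphs.
To do so, they found infinitely many disjoint double rays whenever the given ones do not concentrate in finitely many ends \cite[Theorem~4.2]{HH2026}.
For related positive results on double rays between suitably separated sets of ends, see Reich~\cite{Reich2026}.
Our main result settles the one-ended case, and with it both Problem~\ref{prob:double} and the question of Bowler, Carmesin and Pott, in the negative.

\begin{theorem}\label{thm:main}
There is a one-ended planar digraph of maximum degree~$3$ that contains $n$ disjoint consistently oriented double rays for every $n\in\N$, but not infinitely many edge-disjoint ones.
In particular, the consistently oriented double ray is not ubiquitous.
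\end{theorem}

This completes the classification in~\cite{GKR2025}.

\begin{corollary}
An oriented double ray is ubiquitous if and only if its number of turns is finite and odd.\qed
\end{corollary}

The obstruction behind Theorem~\ref{thm:main} involves only the tails of the double rays.
It therefore also concerns a second problem, which was reduced to one-ended digraphs in \cite[Theorem~1.4]{HH2026}.

\begin{problem}[{\cite[Problem 1.3]{HH2026}}]\label{prob:pair}
Decide whether the digraph whose two components are a ray and an anti-ray is ubiquitous.
\end{problem}

Let $\N=\{1,2,\ldots\}$ and $\Nbar:=\N\cup\{\aleph_0\}$.
For a digraph~$D$, let $\Pi(D)$ be the set of all $(k,\ell)\in\Nbar^2$ such that $D$ contains $k$ rays and $\ell$ anti-rays no two of which meet.
This set is down-closed in the product order, and it turns out that there is no other restriction on it.

\begin{theorem}\label{thm:spectrum}
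Every non-empty down-closed subset of $\Nbar^2$ equals $\Pi(D)$ for some one-ended planar digraph~$D$.
\end{theorem}

The set $\N\times\N$ gives a negative answer to Problem~\ref{prob:pair} and to its precursor \cite[Problem~4.2]{HH2024}.
It also shows, for every~$m\in\N$, that $m$ rays together with arbitrarily many anti-rays need not yield $m$ rays together with infinitely many anti-rays.
The set $\N\times\Nbar$ shows that arbitrarily many rays together with infinitely many anti-rays need not yield infinitely many of both.
These are the answers to \cite[Problems~5.2 and~5.3]{HH2026}.

Our construction applies to many other digraphs, see Theorem~\ref{thm:general}.
Combined with the method of~\cite{GKR2024}, it leads to the following characterisation.

\begin{theorem}\label{thm:pendant}
Let $H$ be obtained from a finite digraph by attaching finitely many pendant rays and anti-rays.
Then $H$ is ubiquitous if and only if it does not contain both a ray and an anti-ray.
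\end{theorem}

Two ingredients of the construction come from earlier work.
As usual for such counterexamples, we take a group of $n$ disjoint copies for every~$n$ and make different groups intersect.
For double rays with a positive even number of turns, Gut, Krill and Reich~\cite{GKR2025} did this by letting the anti-rays of each group cross the rays of all other groups, and they used the turns to control where copies can lie.
Secondly, Hamann and Heuer \cite[Theorem~4.1]{HH2024} used planarity to force every ray of a digraph to meet every anti-ray.
The new point is how to confine a ray and an anti-ray to one group without the help of turns.
Our rays run along a cylinder, while each anti-ray swings around the cylinder and back, always by slightly less than a full revolution.
The length of the swings prevents a change of group during a swing, and their alternating direction prevents it between two swings.

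Section~\ref{sec:prelims} fixes our notation.
We give the construction and prove Theorem~\ref{thm:spectrum} in Section~\ref{sec:pair}, and we deduce Theorems~\ref{thm:main} and~\ref{thm:pendant} in Sections~\ref{sec:double} and~\ref{sec:pendant}.
In Section~\ref{sec:relation}, we show that Problems~\ref{prob:double} and~\ref{prob:pair} have the same one-ended counterexamples.

\section{Preliminaries}\label{sec:prelims}

Undefined terms are used as in~\cite{BJG,diestel}.
\emph{Disjoint} means vertex-disjoint, a \emph{dipath} is a finite directed path, and the \emph{degree} of a vertex is the sum of its in- and out-degree.
An \emph{$X$--$Y$ dipath} starts in~$X$, ends in~$Y$ and has no inner vertex in $X\cup Y$.

\emph{Rays}, \emph{anti-rays} and \emph{double rays} are the digraphs $x_0x_1x_2\ldots$, $\ldots x_{-2}x_{-1}x_0$ and $\ldots x_{-1}x_0x_1\ldots$, respectively, with distinct vertices $x_i$ and edges from $x_i$ to~$x_{i+1}$.
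In the first two cases, $x_0$ is the \emph{terminal}.
The rays and anti-rays contained in such a digraph~$R$ are its \emph{tails}, and $Rx$, $xR$ and $xRy$ denote its parts up to~$x$, from~$x$ on, and from $x$ to~$y$.
Following Zuther~\cite{Z1998}, we call two rays or anti-rays \emph{equivalent} if each of them sends infinitely many disjoint dipaths to the other, and we call the equivalence classes \emph{ends}.

Throughout, $G$ is the digraph on $\Z^2$ with edges from each $(x,y)$ to $(x+1,y)$ and to $(x,y+1)$.
\emph{Column~$x$} and \emph{row~$y$} are the double rays of~$G$ on $\{x\}\times\Z$ and on $\Z\times\{y\}$.
For every $s\in\Z$, a double ray $P$ in~$G$ has exactly one vertex with coordinate sum~$s$, and we write $P(s)$ for the first coordinate of that vertex.
Since $P(s+1)-P(s)\in\{0,1\}$, we obtain the following.

\begin{obs}\label{obs:cross}
If $P$ and $Q$ are double rays in~$G$ such that $P(s)-Q(s)$ takes both positive and negative values, then $P$ and $Q$ meet.\qed
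\end{obs}

Our counterexamples do not rely on earlier results.
For the positive half of Theorem~\ref{thm:pendant}, we use Menger's theorem and the next lemma.

\begin{lemma}[{\cite[Lemma 3.3]{GKR2024}}]\label{lem:forked}
Let $K$ be a finite subdigraph of a digraph~$H$, and let $D$ contain arbitrarily many disjoint copies of~$H$.
Then there are sets $\cH_n$ of $n$ disjoint copies of~$H$ in~$D$, one for each $n\in\N$, such that for all distinct $H',H''\in\bigcup_{n\in\N}\cH_n$ the copy of~$K$ in~$H'$ avoids~$H''$.
\end{lemma}

\section{On the non-ubiquity for a ray together with an anti-ray}\label{sec:pair}

This section contains the construction on which all our counterexamples rest, and it ends with the proof of Theorem~\ref{thm:spectrum}.
A \emph{scheme} consists of two disjoint countable sets $\cA$ and~$\cB$, whose elements we call \emph{lanes}, together with a real \emph{colour} $c(\lambda)\in(0,1)$ and a \emph{level} in~$\N$ for every lane~$\lambda$.
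We require that there are only finitely many lanes of each level, and that there are three colours each of which occurs on a lane of level~$1$ in~$\cA$ and on a lane of level~$1$ in~$\cB$.
Fix a scheme and a linear order of its lanes along which $c$ is non-decreasing.

We first define a finite digraph $L_t$ for every $t\in\N$.
Let $\lambda_1,\ldots,\lambda_p\in\cA$ and $\mu_1,\ldots,\mu_q\in\cB$ be the lanes of level at most~$t$, listed in increasing order if $t$ is even and in decreasing order if $t$ is odd.
For $1\leq x\leq p$, $1\leq y\leq q$ and $k\in\Z$, set $\lambda_{x+kp}:=\lambda_x$ and $\mu_{y+kq}:=\mu_y$ as well as
\[
\alpha(x+kp):=(-1)^tc(\lambda_x)+k\qquad\text{and}\qquad\beta(y+kq):=(-1)^tc(\mu_y)+k.
\]
Then $\alpha$ and $\beta$ are non-decreasing functions on~$\Z$.
We call $\alpha(x)$ the \emph{value} of column~$x$ and $\beta(y)$ the \emph{value} of row~$y$.
Partition $\Z^2$ into the sets
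\begin{align*}
\Sigma^-&:=\{(x,y)\mid \beta(y)-\alpha(x)\leq 0\},\\
\Sigma&:=\{(x,y)\mid 0<\beta(y)-\alpha(x)<1\},\\
\Sigma^+&:=\{(x,y)\mid \beta(y)-\alpha(x)\geq 1\}.
\end{align*}
Every column runs from $\Sigma^-$ through $\Sigma$ to~$\Sigma^+$, and every row runs from $\Sigma^+$ through $\Sigma$ to~$\Sigma^-$.
In both cases the part in~$\Sigma$ is a dipath, which is non-empty by our requirement on the colours.
All three sets are invariant under the translation by $(p,q)$.
The \emph{layer} $L_t$ is the quotient of $G[\Sigma]$ by this translation.

The part of column~$x$ in~$\Sigma$ projects onto a dipath in~$L_t$ that depends only on the lane $\lambda=\lambda_x$, and we denote it by~$\lambda^t$.
In the same way, row~$y$ yields a dipath $\mu^t$ for $\mu=\mu_y$.
The dipaths of distinct lanes in~$\cA$ are disjoint, and so are those of distinct lanes in~$\cB$.
Since every coset of~$\Z$ in~$\mathbb R$ other than~$\Z$ has exactly one element in $(0,1)$, we have
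\begin{equation}\label{eq:meet}
|V(\lambda^t)\cap V(\mu^t)|=
\begin{cases}
1&\text{if }c(\lambda)\neq c(\mu),\\
0&\text{if }c(\lambda)=c(\mu)
\end{cases}
\end{equation}
for all $\lambda\in\cA$ and $\mu\in\cB$ of level at most~$t$.

The \emph{digraph $D$ of the scheme} arises from the disjoint union of all layers as follows.
For every $\lambda\in\cA$, of level $s$ say, we add a vertex $v_\lambda$ and the edges that turn $v_\lambda\lambda^s\lambda^{s+1}\ldots$ into a ray.
For every $\mu\in\cB$, of level $s$ say, we add a vertex $v_\mu$ and the edges that turn $\ldots\mu^{s+1}\mu^sv_\mu$ into an anti-ray.
We identify each lane with this ray or anti-ray.
By~\eqref{eq:meet}, distinct lanes of the same colour are disjoint.

The added edges are the \emph{links}.
A link has the colour of its lane, and it is an \emph{$\cA$-link} or a \emph{$\cB$-link} according to the set containing that lane.
Let $J_t$ be the set of terminals of the lanes of level~$t$, and let $L_0$ be empty.
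Then $\cA$-links enter $L_t$ from $L_{t-1}$ or~$J_t$ and leave it towards~$L_{t+1}$, whereas $\cB$-links enter $L_t$ from~$L_{t+1}$ and leave it towards $L_{t-1}$ or~$J_t$.

\begin{lemma}\label{lem:planar}
All layers are strongly connected, and $D$ is one-ended.
Moreover, $D$ has a plane drawing in which the incoming edges are consecutive around every vertex.
\end{lemma}

\begin{proof}
Fix $t\in\N$.
Using the three colours from the definition of a scheme, we find columns $x_k$ and rows $y_k$ for $k\in\Z$ such that the numbers $\alpha(x_k)=\beta(y_k)$ increase strictly with~$k$ and such that $x_{k+3}=x_k+p$ and $y_{k+3}=y_k+q$.
Let $W$ be the double ray in~$G$ that runs, for every~$k$, from $(x_k,y_{k+1})$ up to $(x_k,y_{k+2})$ and then right to $(x_{k+1},y_{k+2})$.
It lies in~$\Sigma$ and projects onto a closed directed walk in~$L_t$.
A vertex of $\Sigma\sm V(W)$ lies either above and to the left of~$W$, or below and to the right of~$W$.
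In both cases, its row and its column join it to~$W$ in both directions within~$\Sigma$.
Hence $L_t$ is strongly connected.
Every ray and every anti-ray of~$D$ meets all but finitely many layers, so all of them are equivalent.

For the drawing, choose $\delta>0$ such that distinct colours of lanes of level at most~$t$ have distance greater than $2\delta$ modulo~$1$.
Perturb $\alpha$ and $\beta$ by less than $\delta/2$ to strictly increasing functions $\alpha'$ and $\beta'$ with $\alpha'(x+p)=\alpha'(x)+1$ and $\beta'(y+q)=\beta'(y)+1$.
Draw $G$ with straight edges and with $(x,y)$ at the point $(\alpha'(x),\beta'(y))$.
The vertices in the strip $\{(X,Y)\mid \delta\leq Y-X\leq 1-\delta\}$ are precisely those of~$\Sigma$.
The quotient of this strip by the translation by $(1,1)$ is an annulus containing a drawing of~$L_t$, in which the dipath of every lane is prolonged to both boundary circles.

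Let us traverse these circles in the direction of increasing~$X$.
On both of them, the lanes of each colour are consecutive, and the colours appear in the cyclic order given by $(-1)^tc$.
Within one colour, the lanes in~$\cB$ precede those in~$\cA$ on the \emph{lower} circle $Y-X=\delta$ and succeed them on the \emph{upper} circle $Y-X=1-\delta$, while lanes of the same kind appear in the order in which we listed them.
Thus the lanes of level at most~$t$ appear in opposite cyclic orders on the upper circle of~$L_t$ and on the lower circle of~$L_{t+1}$.
If we nest the annuli in the plane and reflect every second one, we can therefore draw all links without crossings, placing each terminal in~$J_t$ on the lower circle of~$L_t$.
At a vertex of a layer, the two incoming edges are those from the left and from below, so they are consecutive.
\end{proof}

With a view to Section~\ref{sec:pendant}, we work in the digraph $D^*$ obtained from~$D$ by adding, for every~$t$, all edges between distinct vertices of~$J_t$.
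A \emph{segment of~$L_t$} is a dipath that consists of a link entering~$L_t$, a dipath in~$L_t$ and a link leaving~$L_t$.
It is an \emph{ascent} if both links are $\cA$-links, a \emph{descent} if both are $\cB$-links, and a \emph{return} otherwise.

The part of a segment inside~$L_t$ is the projection of a dipath $P'$ in $G[\Sigma]$.
The \emph{entry line} of~$P'$ is the column through its first vertex if the segment begins with an $\cA$-link, and the row through that vertex otherwise.
The \emph{exit line} is defined in the same way from the last vertex and the last link.
Extending $P'$ backwards along its entry line and forwards along its exit line gives a double ray in~$G$, which we call a \emph{lift} of the segment.
Its \emph{entry value} and \emph{exit value} are the values of these two lines.
Modulo~$1$, they are $(-1)^t$ times the colours of the two links.
Translating a lift by $k(p,q)$ gives another lift and adds $k$ to both values.

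Links enter $L_t$ at the first vertex and leave it at the last vertex of the dipath of their lane.
So the two extensions of~$P'$ lie outside~$\Sigma$.
More precisely, extensions along entry columns and exit rows lie in~$\Sigma^-$, and extensions along entry rows and exit columns lie in~$\Sigma^+$.
In particular, lifts of disjoint segments of~$L_t$ cannot meet in~$\Sigma$.

\begin{lemma}\label{lem:layer}
If an ascent $P$ and a descent $Q$ of~$L_t$ are disjoint, then their four links have the same colour, and the entry and exit value of any lift of~$Q$ coincide.
\end{lemma}

\begin{proof}
Let $\hat P$ be a lift of~$P$ with entry value $a$ and exit value $a'\geq a$.
Choose a lift $\hat Q$ of~$Q$, with entry value $b$ and exit value $b'\geq b$, such that $a<b'\leq a+1$.
As $\hat P(s)$ is bounded and $\hat Q(s)\to\pm\infty$ for $s\to\pm\infty$, the two lifts meet by Observation~\ref{obs:cross}.
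A common vertex in~$\Sigma^-$ would lie on the entry column of~$\hat P$ and the exit row of~$\hat Q$, which is impossible since $b'>a$.
So they meet in~$\Sigma^+$, on the exit column of~$\hat P$ and the entry row of~$\hat Q$.
This gives $b-a'\geq 1$, and hence
\[
a+1\geq b'\geq b\geq a'+1\geq a+1.
\]
Thus $a=a'$ and $b=b'=a+1$.
\end{proof}

Along a return the colour may change, but it cannot move past the colour of such a descent.

\begin{lemma}\label{lem:return}
Let $Q$ be a descent of~$L_t$ that has a lift with entry and exit value~$\gamma$, and let $T$ be a return of~$L_t$ disjoint from~$Q$.
Let $a$ and $b$ be the colours of the first and the last link of~$T$.
Then there are reals $u<v$ with $u\equiv(-1)^ta$ and $v\equiv(-1)^tb$ modulo~$1$ such that the open interval $(u,v)$ contains no element of $\gamma+\Z$.
\end{lemma}

\begin{proof}
Let $\hat T$ be a lift of~$T$, let $v$ be its exit value, and let $(x,y)$ be its first vertex in~$\Sigma$.

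Assume first that $T$ begins with an $\cA$-link, so $\hat T$ enters along a column, exits along a row and avoids~$\Sigma^+$.
Put $u:=\alpha(x)$. Then $u<\beta(y)\leq v$.
Suppose that $u<\gamma'<v$ for some $\gamma'\in\gamma+\Z$, and let $\hat Q$ be the lift of~$Q$ with entry and exit value~$\gamma'$.
For $s\to-\infty$ we have $\hat T(s)>\hat Q(s)$.
For $s\to\infty$ we have $\hat T(s)<\hat Q(s)$, since the exit row of~$\hat T$ lies above that of~$\hat Q$.
So the lifts meet, and they do so in~$\Sigma^-$.
As their exit rows differ, they meet on the entry column of~$\hat T$ and the exit row of~$\hat Q$.
This means $\gamma'-u\leq 0$, a contradiction.

Now assume that $T$ begins with a $\cB$-link, so $\hat T$ enters along a row, exits along a column and avoids~$\Sigma^-$.
Put $u:=\beta(y)-1$. Then $u<\alpha(x)\leq v$.
Suppose that $u<\gamma'<v$ for some $\gamma'\in\gamma+\Z$, and let $\hat Q$ be the lift of~$Q$ with entry and exit value $\gamma'+1$.
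For $s\to-\infty$ we have $\hat T(s)>\hat Q(s)$, since the entry row of~$\hat T$ lies below that of~$\hat Q$.
For $s\to\infty$ we have $\hat T(s)<\hat Q(s)$.
So the lifts meet in~$\Sigma^+$, necessarily on the exit column of~$\hat T$ and the entry row of~$\hat Q$.
This means $\gamma'+1-v\geq 1$, again a contradiction.
\end{proof}

The next lemma is where we use that the sign $(-1)^t$ alternates.

\begin{lemma}\label{lem:persist}
Let $R$ be a ray and $Q$ an anti-ray in~$D^*$ that are disjoint, and let $t\in\N$ be such that both terminals lie in $\bigcup_{s<t}(V(L_s)\cup J_s)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{itm:colour} The ray $R$ contains an ascent of~$L_t$ and $Q$ contains a descent of~$L_t$.
The links of all these ascents and descents have a common colour, which we denote by $c_t(Q)$.
\item\label{itm:constant} If $R$ avoids $J_{t+1}$, then $c_{t+1}(Q)=c_t(Q)$.
\end{enumerate}
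\end{lemma}

\begin{proof}
The first edge of~$R$ that leaves the finite set $\bigcup_{s\leq t}(V(L_s)\cup J_s)$ is an $\cA$-link from $L_t$ to~$L_{t+1}$.
As $R$ does not start in~$L_t$, this link is the last edge of a segment of~$L_t$ in~$R$.
That segment does not start in~$L_{t+1}$, so it is an ascent.
Symmetrically, $Q$ contains a descent of~$L_t$.
Lemma~\ref{lem:layer}, applied to all pairs of an ascent in~$R$ and a descent in~$Q$, now gives~\ref{itm:colour}.

For~\ref{itm:constant}, let $P$ be the ascent of~$L_{t+1}$ by which $R$ first reaches~$L_{t+2}$, and follow $R$ backwards from~$P$.
Since $R$ avoids~$J_{t+1}$, every $\cA$-link by which it enters $L_{t+1}$ is the last edge of a segment of~$L_t$, and this is an ascent or a return.
If it is a return, then its first edge is a $\cB$-link and is the last edge of a segment of~$L_{t+1}$.
The latter segment is a return, too, because $R$ has not yet visited~$L_{t+2}$.
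Only finitely many edges precede $P$ on~$R$.
So there are links $e_0,f_1,e_1,\ldots,f_k,e_k$, in this order on~$R$ and with $k\geq0$, such that
\begin{itemize}
\item $e_0$ is the last link of an ascent of~$L_t$, and $e_k$ is the first link of~$P$;
\item for $1\leq h\leq k$, the ray $R$ passes from $e_{h-1}$ to~$f_h$ along a return of~$L_{t+1}$ and from $f_h$ to~$e_h$ along a return of~$L_t$.
\end{itemize}
By~\ref{itm:colour}, the colours of $e_0$ and $e_k$ are $c_t(Q)$ and $c_{t+1}(Q)$.
Suppose that they differ.
Let us say that a real number \emph{represents} a link if, modulo~$1$, it is $(-1)^{t+1}$ times the colour of that link.
Choose representatives $i$ of~$e_0$ and $j$ of~$e_k$ with $i<j<i+1$.
By Lemma~\ref{lem:layer}, we may apply Lemma~\ref{lem:return} with $\gamma=j$ to the above returns of~$L_{t+1}$, and with $\gamma=-i$ to those of~$L_t$.
Note that the interval in that lemma may be shifted by any integer.

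We show by induction that every $e_h$ has a representative in $[i,j)$.
This is clear for $h=0$, so let $u\in[i,j)$ represent~$e_{h-1}$.
Lemma~\ref{lem:return} for $L_{t+1}$ gives a representative $v>u$ of~$f_h$ with $j\notin(u,v)$.
Hence $i<v\leq j$.
Lemma~\ref{lem:return} for $L_t$ gives a representative $w$ of~$e_h$ with $-v<-w$ and $-i\notin(-v,-w)$.
Since $-v<-i$, this forces $-w\leq -i$.
Hence $i\leq w<v\leq j$, which completes the induction.
But no representative of~$e_k$ lies in $[i,j)$, a contradiction.
\end{proof}

Once the colour is constant, it limits the number of rays and anti-rays.

\begin{lemma}\label{lem:count}
Let $\cR\neq\emptyset$ be a set of rays and $\cQ$ a set of anti-rays in~$D^*$ such that no two elements of $\cR\cup\cQ$ meet.
If there are $Q\in\cQ$ and a colour $a$ with $c_t(Q)=a$ for all large~$t$, then at least $|\cR|$ lanes in~$\cA$ and at least $|\cQ|$ lanes in~$\cB$ have colour~$a$.
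\end{lemma}

\begin{proof}
As $D^*$ is countable, it suffices to treat finite $\cR$ and~$\cQ$.
For large~$t$, Lemma~\ref{lem:persist}\,\ref{itm:colour} shows that every ray in~$\cR$ contains an ascent of~$L_t$ with links of colour~$a$, and then that every anti-ray in~$\cQ$ contains a descent of~$L_t$ with links of colour~$a$.
The assertion follows, since each lane has at most one link entering~$L_t$.
\end{proof}

\begin{proposition}\label{prop:spectrum}
A pair $(k,\ell)\in\Nbar^2$ lies in $\Pi(D)$ if and only if some colour occurs on at least $k$ lanes in~$\cA$ and on at least $\ell$ lanes in~$\cB$.
\end{proposition}

\begin{proof}
The condition is sufficient since lanes of the same colour are disjoint.
Conversely, consider $k$ rays and $\ell$ anti-rays in~$D$ no two of which meet, and let $R$ be one of the rays and $Q$ one of the anti-rays.
In~$D$, the vertices of the sets $J_t$ have degree~$1$, so $R$ meets at most one of these sets.
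By Lemma~\ref{lem:persist}\,\ref{itm:constant}, the colour $c_t(Q)$ is eventually constant, and Lemma~\ref{lem:count} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Let $(k_n,\ell_n)_{n\in\N}$ enumerate the given set, with repetitions if it is finite.
For every~$n$, put $k_n$ lanes of colour $1/(n+1)$ into~$\cA$ and $\ell_n$ lanes of that colour into~$\cB$.
Give level~$1$ to one lane of either kind for each of the first three colours, and give distinct greater levels to all other lanes.
By Lemma~\ref{lem:planar} and Proposition~\ref{prop:spectrum}, the digraph of this scheme is as required.
\end{proof}

\section{On the non-ubiquity for double rays}\label{sec:double}

We now turn to Theorem~\ref{thm:main}.
Let $D$ be the digraph of a scheme in which each of $\cA$ and $\cB$ consists of $n$ lanes of colour $1/(n+1)$ for every $n\in\N$.
By Proposition~\ref{prop:spectrum}, we have $\Pi(D)=\N\times\N$.
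The following lemma could be derived from this and \cite[Proposition~4.4]{HH2024}, but the double rays are easy to write down.

\begin{lemma}\label{lem:many}
For every $n\in\N$, there are $n$ disjoint double rays in~$D$.
\end{lemma}

\begin{proof}
Choose $t$ such that three colours each occur on $n$ lanes in~$\cA$ and on $n$ lanes in~$\cB$ of level at most~$t$.
In the notation for~$L_t$, let $u<v<w<u+1$ be values that belong to these colours.
Pick
\begin{itemize}
\item rows $y_1<\dots<y_n$ of value $u+1$ and rows $y'_1<\dots<y'_n$ of value $v+1$,
\item columns $x_1>\dots>x_n$ of value $w$ and columns $x'_1>\dots>x'_n$ of value $u+1$.
\end{itemize}
These lines belong to $4n$ distinct lanes.
All points $(x_h,y_k)$, $(x_h,y'_k)$ and $(x'_h,y'_k)$ lie in~$\Sigma$, and we identify them with their images in~$L_t$.
Let $W_k$ follow the anti-ray $\mu_{y_k}$ up to $(x_k,y_k)$, then $\lambda_{x_k}$ up to $(x_k,y'_k)$, then $\mu_{y'_k}$ up to $(x'_k,y'_k)$, and from there on the ray~$\lambda_{x'_k}$.

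The first and the last parts of $W_1,\ldots,W_n$ lie on distinct lanes of the same colour, so they are disjoint from each other.
The two middle parts of each $W_k$ lie in~$L_t$.
By~\eqref{eq:meet}, two of the $4n$ parts can therefore meet only in one of the points listed above.
The point $(x_h,y_k)$ lies on the first part of~$W_k$ only if $h\geq k$, and on the second part of~$W_h$ only if $k\geq h$.
In the same way, $(x_h,y'_k)$ and $(x'_h,y'_k)$ lie on two parts only if $h=k$.
Hence $W_1,\ldots,W_n$ are disjoint double rays.
\end{proof}

The passage to edge-disjointness uses the standard splitting of vertices, as in \cite[Theorem~6.2]{HH2024}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Obtain $D'$ from~$D$ by replacing each vertex $v$ of a layer with an edge from a new vertex $v^-$ to a new vertex~$v^+$, where $v^-$ inherits the two incoming and $v^+$ the two outgoing edges of~$v$.
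Then $D'$ has maximum degree~$3$, and it is planar by Lemma~\ref{lem:planar}.
Its layers are still strongly connected, so it is one-ended.

The double rays of $D$ and of $D'$ correspond to each other bijectively.
Disjoint double rays of~$D$ become disjoint in~$D'$, and double rays of~$D$ with a common vertex $v$ share the edge $v^-v^+$ in~$D'$.
By Lemma~\ref{lem:many}, there are thus $n$ disjoint double rays in~$D'$ for every~$n$.
Infinitely many edge-disjoint double rays in~$D'$ would give infinitely many disjoint ones in~$D$.
Their tails would show that $(\aleph_0,\aleph_0)\in\Pi(D)=\N\times\N$, which is absurd.
\end{proof}

\section{On digraphs with pendant rays and anti-rays}\label{sec:pendant}

In this section, we glue copies of a given digraph onto the lanes and thereby obtain the negative half of Theorem~\ref{thm:pendant} in a more general form.
For a subdigraph $S$ of a digraph~$H$, an \emph{$S$-dipath} is a dipath in~$H$ with at least one edge that has its first and last vertex, but no other vertex and no edge, in~$S$.

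\begin{theorem}\label{thm:general}
Let $\cS$ be a finite set of disjoint rays and anti-rays in a digraph~$H$, containing at least one of each, and let $S$ be its union.
If $H-V(S)$ contains neither a ray nor an anti-ray, and if only finitely many vertices are first or last vertices of $S$-dipaths, then $H$ is not ubiquitous.
\end{theorem}

\begin{proof}
Replace the elements of~$\cS$ by tails that avoid those finitely many vertices.
This adds only finitely many vertices to $H-V(S)$, so that digraph still contains no ray or anti-ray.
Moreover, every $S$-dipath now begins and ends at terminals of elements of~$\cS$.
Indeed, if it began or ended at another vertex, then so would a subdipath that is an $S$-dipath for the original set~$\cS$.

Take copies $H_{n,k}$ of~$H$ for all $n\in\N$ and $1\leq k\leq n$.
We define a scheme with one lane of colour $1/(n+1)$ for each element of~$\cS$ in each $H_{n,k}$, putting it into $\cA$ for a ray and into $\cB$ for an anti-ray.
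All lanes of one copy get the same level.
This level is $1$ for $H_{1,1}$, $H_{2,1}$ and $H_{3,1}$, and the other copies get distinct greater levels.
So $|J_t|\leq 3|\cS|$ for all~$t$.
Let $D$ be the digraph of this scheme.
Obtain $D_H$ from the disjoint union of $D$ and all $H_{n,k}$ by identifying each lane with the corresponding ray or anti-ray of its copy.
Since lanes of the same colour are disjoint, $H_{n,1},\ldots,H_{n,n}$ are disjoint copies of~$H$ in~$D_H$.

The digraph $D_H-V(D)$ is a disjoint union of copies of $H-V(S)$.
Hence every ray or anti-ray $R$ in~$D_H$ has infinitely many vertices in~$D$.
Two successive such vertices are joined on~$R$ by an edge of~$D$ or by an $S$-dipath of some $H_{n,k}$, and in the second case they lie in the same set~$J_t$.
So $V(R)\cap V(D)$ is the vertex set of a ray or anti-ray, respectively, of~$D^*$.

Suppose that $D_H$ contains infinitely many disjoint copies of~$H$.
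Then $D^*$ contains an anti-ray $Q$ and infinitely many rays such that no two of them meet.
Fix $3|\cS|+1$ of these rays.
For every~$t$, one of them avoids~$J_{t+1}$, so $c_t(Q)$ is eventually constant by Lemma~\ref{lem:persist}\,\ref{itm:constant}.
By Lemma~\ref{lem:count}, infinitely many lanes have the same colour, a contradiction.
\end{proof}

\begin{corollary}
Let $H$ be an oriented forest that contains a ray and an anti-ray, but neither infinitely many disjoint rays nor infinitely many disjoint anti-rays.
Then $H$ is not ubiquitous.
\end{corollary}

\begin{proof}
In an oriented forest, a ray and an anti-ray have disjoint tails.
Extend such a pair of tails to a maximal set $\cS$ of disjoint rays and anti-rays, and let $S$ be its union.
Then $\cS$ is finite, and $H-V(S)$ contains no ray or anti-ray.
As $H$ is a forest, every $S$-dipath joins two distinct elements of~$\cS$, and no two $S$-dipaths join the same two.
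So Theorem~\ref{thm:general} applies.
\end{proof}

The positive half of Theorem~\ref{thm:pendant} needs no new idea.
It was shown for one and for two pendant rays in~\cite{GKR2024,GKR2025}, by adapting the proof of Halin's theorem in \cite[Theorem~8.2.5]{diestel}, and we follow that argument.

\begin{proof}[Proof of Theorem~\ref{thm:pendant}]
By assumption, $H$ is the union of a finite digraph~$K$ and finitely many rays and anti-rays whose terminals lie in~$K$ and which are otherwise disjoint from~$K$ and from each other.
After enlarging~$K$, we may assume that their terminals are distinct.
Note that $H$ contains a ray, or an anti-ray, only if one was attached.
If both kinds were attached, then $H$ is not ubiquitous by Theorem~\ref{thm:general}.
Finite digraphs are ubiquitous, and reversing all edges preserves ubiquity.
So it remains to show that $H$ is ubiquitous if at least one ray and no anti-ray was attached.

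Let $D$ contain arbitrarily many disjoint copies of~$H$, and call the copies provided by Lemma~\ref{lem:forked} \emph{members}.
Let $U$ be the union of the attached rays of all members.
The copies of~$K$ in the members are disjoint, and those of their vertices that lie in~$U$ have in-degree~$0$ there.
Hence it suffices to find disjoint rays in~$U$ that start at all terminals of infinitely many members.

Assume that $R_1,\ldots,R_m$ are disjoint rays in~$U$ that start at the terminals of finitely many members, and let $x_i\in V(R_i)$.
We show how to accommodate one more member without changing the dipaths $R_ix_i$.
Repeating this step and advancing each $x_i$ every time then gives the desired rays in the limit.

Take $2m^2+1$ disjoint members that avoid all $R_ix_i$, and call their attached rays \emph{spare}.
As long as some $R_i$ that has not been put aside meets fewer than $m$ spare rays, put it aside and discard the members of those spare rays, with all their rays.
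This discards at most $m^2$ members.
Let $I$ be the set of indices of the rays not put aside.
For $i\in I$, choose $z_i$ such that $P_i:=x_iR_iz_i$ meets exactly $m$ of the remaining spare rays.
On each spare ray $T$ met by some~$P_i$, choose a vertex $y_T$ after all vertices of $\bigcup_{i\in I}P_i$.

Any set of fewer than $|I|$ vertices misses some $P_i$ and one of the $m$ dipaths $Ty_T$ that meet~$P_i$.
By Menger's theorem, the union of all $P_i$ and all $Ty_T$ therefore contains $|I|$ disjoint dipaths from the vertices $x_i$ with $i\in I$ to vertices~$y_T$.
For $i\in I$, replace $x_iR_i$ by the dipath starting at~$x_i$, followed by the corresponding tail~$y_TT$.
The resulting $m$ rays are disjoint.
Since the dipaths $P_i$ meet spare rays of at most $m^2$ members, there is a member left whose attached rays avoid all these $m$ rays, and we add them.
\end{proof}

\section{On the relation between the two problems}\label{sec:relation}

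Hamann and Heuer \cite[Theorem~5.1]{HH2026} showed that Problems~\ref{prob:double} and~\ref{prob:pair} have the same answer under a hypothesis on one-ended digraphs.
Although both answers are now known, the hypothesis is of independent interest, and we prove that it holds.

\begin{theorem}\label{thm:join}
A one-ended digraph contains infinitely many disjoint double rays if and only if it contains infinitely many rays and infinitely many anti-rays no two of which meet.
\end{theorem}

\begin{proof}
Only the backward implication needs a proof.
Let $\Lambda$ consist of anti-rays $Q_1,Q_2,\ldots$ and rays $R_1,R_2,\ldots$ no two of which meet.
We use a directed version of the ray graphs from~\cite{BEEGHPTII}.
For finite $F\subseteq\Lambda$, let $\Gamma(F)$ be the digraph on~$F$ with an edge from $S$ to $S'\neq S$ if there are infinitely many disjoint $S$--$S'$ dipaths that avoid all other elements of~$F$.
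For every partition of~$F$ into two non-empty classes, there are infinitely many disjoint dipaths from the union of the first class to the union of the second.
Hence $\Gamma(F)$ is strongly connected.

Deleting an element $S'$ from~$F$, and from a dipath in $\Gamma(F)$ that may contain it, leaves the vertex sequence of a dipath in $\Gamma(F\sm\{S'\})$.
Indeed, let $SS'$ and $S'S''$ be edges of the dipath and let $X$ be a finite vertex set.
Among the dipaths witnessing these two edges, we find one of each kind that avoid~$X$ and are joined, in this order, by a subdipath of~$S'$ that avoids~$X$.
Their union contains an $S$--$S''$ dipath that avoids $X$ and all elements of $F\sm\{S,S',S''\}$.

We claim that there is a finite set $Z\subseteq\Lambda$ with the following property.
\begin{itemize}
\item[$(*)$] For every finite $F\subseteq\Lambda\sm Z$, there are $S_1,S_r\in\Lambda\sm(F\cup Z)$ and a dipath $S_1\ldots S_r$ in $\Gamma(F\cup\{S_1,S_r\})$ such that, for some $1\leq h<r$, the elements $S_1,\ldots,S_h$ are anti-rays and $S_{h+1},\ldots,S_r$ are rays.
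\end{itemize}
To see this, let $P_k$ be a dipath from $Q_k$ to~$R_k$ in $\Gamma(\{Q_1,R_1,\ldots,Q_k,R_k\})$.
Its \emph{blocks} are its maximal subdipaths that consist only of rays or only of anti-rays.
If the number of blocks is unbounded, then the $P_k$ contain arbitrarily many disjoint edges from an anti-ray to a ray, and $(*)$ holds with $Z=\emptyset$ and $r=2$.
Otherwise, pass to a subsequence along which the number of blocks is constant and, for each position of a block, the largest index occurring in that block is either bounded or tends to infinity.
Call the position \emph{small} or \emph{large} accordingly, and let $Z$ be the finite set of all elements that occur in blocks at small positions.
The first and the last position are large.
So some large position of anti-rays is followed by a large position of rays with only small positions in between.
Given~$F$, for large $k$ each of these two blocks contains an element outside $F\cup Z$.
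Take the subdipath of~$P_k$ between two such elements and delete its inner vertices outside~$F$.
This proves~$(*)$.

Now assume that we have $n$ disjoint double rays, each of which shares a tail with a ray and a tail with an anti-ray from $\Lambda\sm Z$.
Call these $2n$ elements of~$\Lambda$ \emph{occupied}, and apply $(*)$ to the set $F$ of occupied elements.
Only finitely many vertices of the double rays lie outside the occupied elements.
So if $r>h+1$, we can reroute the double ray that occupies $S_{r-1}$ along an $S_{r-1}$--$S_r$ dipath and a tail of~$S_r$, keeping all double rays disjoint.
Then $S_{r-1}$ is no longer occupied, and we continue in the same way until $S_{h+1}$ is unoccupied.
Symmetrically, we move backward tails from $S_2$ to~$S_1$, from $S_3$ to~$S_2$, and so on, until $S_h$ is unoccupied.
A tail of~$S_h$, a suitable $S_h$--$S_{h+1}$ dipath and a tail of~$S_{h+1}$ now form a further double ray disjoint from the others.

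All these changes can be made outside any given finite vertex set.
Thus we may keep a subdipath of each double ray fixed and extend it in both directions after every step.
In the limit, we obtain infinitely many disjoint double rays.
\end{proof}

By \cite[Proposition~4.4]{HH2024}, a one-ended digraph with $n$ rays and $n$ anti-rays no two of which meet contains $n$ disjoint double rays.
Together with Theorem~\ref{thm:join}, this shows that a one-ended digraph is a counterexample to the ubiquity in Problem~\ref{prob:double} if and only if it is one to the ubiquity in Problem~\ref{prob:pair}.

Our construction depends on disjointness in an essential way, since no vertex lies on more than two lanes.
We have not been able to decide the following relaxation.

\begin{problem}
If a digraph contains arbitrarily many disjoint double rays, must it contain infinitely many double rays such that no vertex lies on more than two of them?
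\end{problem}

\end{document}
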